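\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\PV}{\mathrm{P}(V)}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\LL}{\mathcal L_\mu}
\newcommand{\UU}{\mathcal U_\mu}
\newcommand{\wed}{{\textstyle\bigwedge^2}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\title{A short proof of the Aoun--Guivarc'h theorem on random matrix products with a simple top Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random walk on $\GL(V)$, over any local field, with a first moment and a simple top Lyapunov exponent. Aoun and Guivarc'h proved that exactly one stationary measure on $\PV$ gives no mass to the largest invariant subspace of slower growth. They showed that this measure is a boundary, identified the span of its support, and proved that it is non-degenerate on that span. We give a short proof of their theorem in full generality. It uses only the existence of Lyapunov exponents and L\'evy's martingale theorem; in particular it needs neither Oseledets' theorem nor the Furstenberg--Kifer filtration. The same method gives their description of the support as a limit set and, by summing one series, the H\"older regularity of the measure.
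\end{abstract}

\noindent\textbf{\textit{Keywords:}} Random matrix products, Stationary measures, Lyapunov exponents, Zero--one laws, Limit sets

\smallskip
\noindent\textbf{\textit{MSC2020:}} 37H15, 60B15, 60F20

\tableofcontents

\section{Introduction}

The classical theory of stationary measures on projective spaces, due to Furstenberg \cite{F63,F73} and to Guivarc'h and Raugi \cite{GR}, concerns strongly irreducible and proximal semigroups of matrices. These hypotheses imply that the top Lyapunov exponent is simple. Aoun and Guivarc'h \cite{AG} discovered that much of the theory holds under this consequence alone. Their setting includes reducible walks, such as contracting affine recursions.

Our purpose is to reprove their main theorem by a shorter route. The longest column of a product $X_1\cdots X_n$ of i.i.d.\ matrices converges in direction, and the law $\nu$ of the limit is stationary. The key step is a zero--one law: \emph{every projective subspace has $\nu$-measure $0$ or $1$}. Indeed, inside the span of the support, the masses of the hyperplanes are bounded by a constant $c<1$, by compactness. The conditional probability that the limit lies in a given hyperplane is therefore at most $c$ at all times. Since it converges to $0$ or $1$, it converges to $0$. Applied to the walk, this argument gives non-degeneracy. Applied to the transposed walk, it gives the growth rate of every fixed vector, and hence uniqueness.

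The article is arranged as follows.
\begin{itemize}
\item Section \ref{s:results} states the results and compares the proofs with earlier ones.
\item Section \ref{s:prelim} fixes the norms and states the two classical theorems we rely on.
\item Section \ref{s:main} contains the whole proof of the main result, Theorem \ref{t:main}.
\item Sections \ref{s:limit} and \ref{s:reg} treat the two companion theorems of \cite{AG}, on limit sets and on regularity. They are not needed for Theorem \ref{t:main}.
\end{itemize}

\section{Statement of the results}\label{s:results}

\subsection{Existence and uniqueness of the stationary measure}

Let $V$ be a vector space of finite dimension $d\ge2$ over a local field $\kk$ of any characteristic. We write $[x]$ and $[W]$ for the images in the projective space $\PV$ of a non-zero vector $x$ and of a subspace $W$. Let $\mu$ be a probability measure on $\GL(V)$, and let $T_\mu$ and $G_\mu$ be the semigroup and the group generated by its support. Let $X_1,X_2,\dots$ be the coordinates on $(\GL(V)^{\mathbb N^*},\p=\mu^{\otimes\mathbb N^*})$, and put
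\[R_n=X_1\cdots X_n,\qquad L_n=X_n\cdots X_1 .\]
Throughout, we assume that $\E\log^+\|X_1^{\pm1}\|<\infty$. The first two Lyapunov exponents are defined by
\[\lambda_1=\lim\tfrac1n\,\E\log\|L_n\|,\qquad \lambda_1+\lambda_2=\lim\tfrac1n\,\E\log\|\wed L_n\| .\]
If $W$ is a $G_\mu$-stable subspace, $\lambda(W)$ is the top exponent of the walk restricted to $W$, with $\lambda(\{0\})=-\infty$. With $W$ running over the stable subspaces, set
\[\LL=\sum_{\lambda(W)<\lambda_1}W,\qquad \UU=\bigcap_{\lambda(W)=\lambda_1}W .\]
A probability measure $\nu$ on $\PV$ is \emph{$\mu$-stationary} if $\int g\nu\,d\mu(g)=\nu$.

\begin{theo}[{\cite[Theorem 2.4]{AG}}]\label{t:main}
Suppose that $\lambda_1>\lambda_2$.
\begin{enumerate}
\item[a)] Exactly one $\mu$-stationary probability measure $\nu$ on $\PV$ satisfies $\nu([\LL])=0$.
\item[b)] The support of $\nu$ spans $[\UU]$, and every proper projective subspace of $[\UU]$ has $\nu$-measure zero.
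\item[c)] The pair $(\PV,\nu)$ is a $\mu$-boundary: for some random point $[Z]\in\PV$, the measures $R_n\nu$ almost surely converge weakly to $\delta_{[Z]}$.
\end{enumerate}
\end{theo}

\begin{remark}[Earlier proofs]
In \cite{AG}, existence comes from Oseledets' theorem. Non-degeneracy combines the filtration theorem of Furstenberg and Kifer \cite{FK}, the Lyapunov spectrum of block triangular products, Furstenberg's lemma on finite orbits of subspaces, and a lemma excluding such orbits. Uniqueness is then derived from non-degeneracy and the $KAK$ decomposition.

There are other approaches to part a). Benoist and Bru\`ere \cite{BB} treated a class of real, compactly supported reducible walks. Aoun and Sert \cite{AS} obtained existence and uniqueness for lifts of stationary measures from a quotient $\mathrm P(V/W)$, the existence resting on a recurrence criterion. Barrientos and Malicet \cite{BM} recently proved a spectral gap on $\PV\setminus[\LL]$ over $\mathbb R$, under an exponential moment, by means of a drift function and a uniform subadditive theorem. These works contain results which ours does not.

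The proof below uses none of the tools just listed. It treats all local fields together and does not distinguish cases according to $\LL$ or $\UU$. The part of the Furstenberg--Kifer theorem that is needed is proved along the way, in Lemma \ref{l:dual}.
\end{remark}

\begin{remark}[Sources of the ideas]
The Cauchy estimate in Lemma \ref{l:dir} is the one in Raghunathan's proof of Oseledets' theorem \cite{R}, in its easiest case. The martingale $R_n\nu$ and the idea of maximizing the mass of a subspace are Furstenberg's \cite{F63}. Using L\'evy's theorem to show that a probability vanishes is a standard device. A zero--one law for algebraic sets, in the irreducible setting, appears in \cite{GQX}. Passing to the transposed walk is a technique of \cite{GR,AG}. Lemma \ref{l:trans} uses the doubling argument by which \cite[Lemma 3.6]{FK} is proved in \cite{AG}. The simplification comes from applying L\'evy's theorem to indicator functions of hyperplanes, before anything is known about invariant subspaces, and deducing the rest from that.
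\end{remark}

\subsection{A guiding example}

Let $X_i=\left(\begin{smallmatrix}A_i&b_i\\0&1\end{smallmatrix}\right)$ be random affine maps of $\kk^{d-1}$ whose linear parts have a negative top exponent. The first $d-1$ columns of $R_n$ tend to $0$, and the last one tends to
\[\bigl(b_1+A_1b_2+A_1A_2b_3+\cdots,\ 1\bigr).\]
Here $[\LL]$ is the hyperplane at infinity and $\nu$ is the law of the series. Lemma \ref{l:dir} constructs the limit in general by following the longest column. Lemma \ref{l:series} bounds it, in every affine chart, by a series of the same kind.

\subsection{The support and the limit set}

Write $T=T_\mu$. An endomorphism $g$ is \emph{proximal} if it has a single eigenvalue of maximal modulus, counted with multiplicity. We then denote by $p^+(g)\in\PV$ the corresponding eigenline and by $H(g)$ its invariant complement. Let $T_0$ be the set of proximal $g\in T$ with $p^+(g)\in[\UU]$, and $T_0^a$ the set of $g\in T_0$ with $p^+(g)\notin[\LL]$.

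The \emph{limit set} $\Lambda(T)$ consists of the points $p\in[\UU]$ with the following property: some sequence in $T$ converges pointwise on $\PV$ to a map that equals $p$ outside $[W]$, where $W$ is a subspace not containing $\UU$.

\begin{theo}[{\cite[Theorem 2.9]{AG}}]\label{t:limit}
Suppose that $\lambda_1>\lambda_2$. Then $T_0^a\neq\emptyset$ and
\[\Supp(\nu)=\Lambda(T)=\overline{p^+(T_0)}=\overline{p^+(T_0^a)}.\]
This set is contained in $\overline{T\cdot[x]}$ for every $x\notin\LL$. Its intersection with $\PV\setminus[\LL]$ is the only $T$-minimal subset of $\PV\setminus[\LL]$.
\end{theo}

The irreducible case goes back to \cite{G,GG}, and we follow the usual strategy of producing rank one limits of $T$. The proof in \cite{AG} finds them with the two-sided Oseledets theorem and Poincar\'e recurrence. Here they come from Lemmas \ref{l:dir} and \ref{l:dual}.

\subsection{H\"older regularity}

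Let $\delta$ be the Fubini--Study metric, recalled in Section \ref{s:prelim}.

\begin{theo}[{\cite[Theorem 2.12]{AG}}]\label{t:reg}
Suppose that $\lambda_1>\lambda_2$ and that $\E\|X_1^{\pm1}\|^\tau<\infty$ for some $\tau>0$. Then, for some $\alpha>0$,
\[\sup_{H\text{ hyperplane of }\UU}\ \int\delta([x],[H])^{-\alpha}\,d\nu([x])<\infty .\]
\end{theo}

The irreducible case is due to Guivarc'h \cite{G}. The proof in \cite{AG} goes through large deviation bounds for ratios of norms and an exponential rate of convergence to $[Z]$. We replace these steps by the pathwise inequality of Lemma \ref{l:series}, and keep only Le Page's moment argument \cite{LP}. We do not reprove those intermediate estimates, which are of independent interest.

\section{Preliminaries}\label{s:prelim}

\subsection{Norms}

Fix a basis $(e_i)$ of $V$, and use the associated bases of $V^*$ and $\wed V$. Each of these spaces carries the Euclidean or Hermitian norm if $\kk$ is Archimedean, and the maximum norm otherwise. Linear maps carry the operator norm. Every non-zero vector or linear map has a scalar multiple of norm one. For $f\in V^*$ and $g\in\End(V)$ we write $fg=f\circ g$. The transpose $g^t:f\mapsto fg$ satisfies $\|g^t\|=\|g\|$ and $\|\wed g^t\|=\|\wed g\|\le\|g\|^2$. The formula
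\[\delta([x],[y])=\frac{\|x\wedge y\|}{\|x\|\,\|y\|}\le1\]
defines a metric on the compact space $\PV$ \cite[\S2.8]{BG}. We shall often use the inequality
\begin{equation}\label{e:wedge}
\|f(x)y-f(y)x\|\le\|f\|\,\|x\wedge y\|\qquad(x,y\in V,\ f\in V^*).
\end{equation}
In the non-Archimedean case it holds because the $j$-th coordinate of the vector on the left is $\sum_if(e_i)(x_iy_j-x_jy_i)$. In the Archimedean case, adding a multiple of $x$ to $y$ changes neither side, so we may take $y\perp x$; it is then Bessel's inequality.

\subsection{Two classical theorems}

\emph{The Furstenberg--Kesten theorem} \cite{FKe,K}. For i.i.d.\ invertible matrices $Y_i$ with $\E\log^+\|Y_1^{\pm1}\|<\infty$, the sequence $\frac1n\log\|Y_n\cdots Y_1\|$ converges almost surely to the finite limit of its expectations.

By transposition, the same holds for products in the opposite order. The limits agree, because $R_n$ and $L_n$ have the same law for each $n$. Thus, almost surely,
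\begin{equation}\label{e:growth}
\|R_n\|=e^{n\lambda_1+o(n)},\qquad\|\wed R_n\|=e^{n(\lambda_1+\lambda_2)+o(n)},\qquad\|X_n\|=e^{o(n)},
\end{equation}
the last estimate coming from the Borel--Cantelli lemma. An inequality $u_n\le e^{n\lambda+o(n)}$ will always mean $\limsup\frac1n\log u_n\le\lambda$.

\medskip
\noindent\emph{L\'evy's theorem} \cite[Theorem 14.2]{W}. If $Y$ is a bounded measurable function of $(X_i)_{i\ge1}$, then $\E(Y\mid X_1,\dots,X_n)\to Y$ almost surely.

\section{Stationary measures on the projective space}\label{s:main}

From now on $\lambda_1>\lambda_2$. We denote the shift by $\theta$, so that $X_i\circ\theta=X_{i+1}$.

\subsection{Existence and the boundary property}

In the next lemma only the line $[Z]$ matters, and $Z$ denotes any unit vector on it.

\begin{lemma}\label{l:dir}
There is a random point $[Z]\in\PV$ such that, almost surely:
\begin{enumerate}
\item[(i)] $r_n:=\sup_{\|x\|=1}\|R_nx\wedge Z\|\le e^{n\lambda_2+o(n)}$;
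\item[(ii)] $\bigl|\,\|fR_n\|-|f(Z)|\,\|R_n\|\,\bigr|\le r_n\|f\|$ for all $f\in V^*$ and all $n$;
\item[(iii)] $[Z]=X_1[Z\circ\theta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_n=R_ne_{j(n)}$ be the first column of $R_n$ of maximal norm, so that $\|c_n\|\ge\|R_n\|/d$. For $x\neq0$, \eqref{e:growth} gives
\begin{equation}\label{e:column}
\|R_nx\|\,\delta(R_n[x],[c_n])=\frac{\|R_nx\wedge R_ne_{j(n)}\|}{\|c_n\|}\le d\,\frac{\|\wed R_n\|}{\|R_n\|}\,\|x\|=e^{n\lambda_2+o(n)}\|x\| .
\end{equation}
Taking $x=X_{n+1}e_{j(n+1)}$, for which $R_nx=c_{n+1}$, we get $\delta([c_{n+1}],[c_n])\le e^{n(\lambda_2-\lambda_1)+o(n)}$. Hence $[c_n]$ converges to a point $[Z]$, and $\delta([c_n],[Z])\le e^{n(\lambda_2-\lambda_1)+o(n)}$. Together with \eqref{e:column} and the triangle inequality, this proves (i).

By \eqref{e:wedge}, $\|f(R_nx)Z-f(Z)R_nx\|\le r_n\|f\|$ for every unit vector $x$. So $|f(R_nx)|$ and $|f(Z)|\,\|R_nx\|$ differ by at most $r_n\|f\|$, and taking suprema over $x$ gives (ii).

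By (i) and (ii), $f(Z)=0$ if and only if $\limsup\frac1n\log\|fR_n\|<\lambda_1$. Since $fR_n=(fX_1)(R_{n-1}\circ\theta)$, the lines $[Z]$ and $X_1[Z\circ\theta]$ are annihilated by the same forms. This is (iii).
\end{proof}

Let $\nu$ be the law of $[Z]$. By (iii), $[Z]=R_n[Z\circ\theta^n]$, where $[Z\circ\theta^n]$ has law $\nu$ and is independent of $X_1,\dots,X_n$. Thus $\nu$ is stationary, and $R_n\nu$ is the conditional law of $[Z]$ given $X_1,\dots,X_n$. By L\'evy's theorem, for each bounded \emph{Borel} function $\varphi$ on $\PV$,
\begin{equation}\label{e:levy}
\int\varphi\,d(R_n\nu)\longrightarrow\varphi([Z])\quad\text{almost surely.}
\end{equation}
Letting $\varphi$ run over a countable dense set of continuous functions, we obtain $R_n\nu\to\delta_{[Z]}$ almost surely.

\subsection{A zero--one law}

Let $U$ be the smallest subspace of $V$ with $\nu([U])=1$. Equivalently, $[U]$ is the span of $\Supp(\nu)$.

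\begin{lemma}\label{l:01}
The subspace $U$ is $G_\mu$-stable, and $\nu([H])=0$ for every proper subspace $H$ of $U$. In particular, if $f\in V^*$ does not vanish on $U$, then $f(Z)\ne0$ almost surely.
\end{lemma}

\begin{proof}
By stationarity, $\nu([g^{-1}U])=1$ for $\mu$-almost every $g$. For such $g$ we have $U\subset g^{-1}U$, hence $gU=U$. The stabilizer of $U$ is a closed group, so it contains $G_\mu$.

By Fatou's lemma, the function $f\mapsto\nu([\ker f])$ is upper semicontinuous on the unit sphere of $U^*$, which is compact. It therefore attains its maximum $c$, and $c<1$ by the minimality of $U$. If $H$ is a hyperplane of $U$, then so is $R_n^{-1}H$. Hence \eqref{e:levy} gives, almost surely,
\[\mathbf 1_{[H]}([Z])=\lim_{n\to\infty}\nu([R_n^{-1}H])\le c<1 .\]
So $[Z]\notin[H]$ almost surely.
\end{proof}

\subsection{The subspace $\LL$}

The transposes $L_n^t=X_1^t\cdots X_n^t$ form a right random walk on $\GL(V^*)$, with the same exponents $\lambda_1>\lambda_2$. Lemmas \ref{l:dir} and \ref{l:01}, applied to this walk, provide a random unit form $\check Z$ and a non-zero stable subspace $\check U\subset V^*$. Let
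\[L=\{x\in V:\ h(x)=0\text{ for all }h\in\check U\}.\]
This is a proper $G_\mu$-stable subspace of $V$.

\begin{lemma}\label{l:dual}
Fix $x\in V$. If $x\in L$, then almost surely $\|L_nx\|\le e^{n\lambda_2+o(n)}$. If $x\notin L$, then almost surely $\|L_nx\|/\|L_n\|$ has a positive limit. Consequently $L=\LL$, and a stable subspace $W$ satisfies $\lambda(W)=\lambda_1$ if and only if $W\not\subset L$.
\end{lemma}

\begin{proof}
Regard $x$ as a linear form on $V^*$. Its composition with $L_n^t$ is $L_nx$, so Lemma \ref{l:dir} gives, almost surely,
\[\bigl|\,\|L_nx\|-|\check Z(x)|\,\|L_n\|\,\bigr|\le e^{n\lambda_2+o(n)}.\]
If $x\in L$, then $\check Z(x)=0$ almost surely. If $x\notin L$, then $\check Z(x)\ne0$ almost surely, by Lemma \ref{l:01}. This proves the first two assertions. The first, applied to a basis of $L$, gives $\lambda(L)\le\lambda_2$. The second gives $\lambda(W)=\lambda_1$ for every stable $W\not\subset L$. The remaining assertions follow.
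\end{proof}

\begin{lemma}\label{l:trans}
We have $U\not\subset L$.
\end{lemma}

\begin{proof}
Suppose that $U\subset L$. Let $p$ be a linear projection of $V$ onto $L$, and let $q=I-p$. The columns of $p$ lie in $L$, and the rows of $q$ vanish on $U$. By Lemma \ref{l:dual} and Lemma \ref{l:dir}(ii), both $\|L_np\|$ and $\|qR_n\|$ are almost surely at most $e^{n\lambda_2+o(n)}$. Put $R_n'=X_{n+1}\cdots X_{2n}$, so that
\[R_{2n}=(R_np)\,R_n'+R_n\,(qR_n').\]
The matrices $R_n$, $R_n'$ and $L_n$ have the same law. So for each $\varepsilon>0$ we have $\|R_{2n}\|\le e^{n(\lambda_1+\lambda_2+\varepsilon)}$ with probability tending to $1$. This forces $2\lambda_1\le\lambda_1+\lambda_2$, a contradiction.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{p:conv}
For every $x\notin L$, the sequence $R_n[x]$ converges to $[Z]$ in probability.
\end{prop}

\begin{proof}
By the definition of $r_n$, we have $\delta(R_n[x],[Z])\le r_n\|x\|/\|R_nx\|$. Since $R_nx$ has the same law as $L_nx$, Lemma \ref{l:dual} shows that $\frac1n\log\|R_nx\|\to\lambda_1$ in probability. We conclude by Lemma \ref{l:dir}(i).
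\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
a) The measure $\nu$ is stationary. By Lemmas \ref{l:01}, \ref{l:dual} and \ref{l:trans}, it satisfies $\nu([\LL])=\nu([L\cap U])=0$. Let $\eta$ be any stationary probability measure with $\eta([\LL])=0$, and let $\varphi$ be continuous. Proposition \ref{p:conv} and dominated convergence give
\[\int\varphi\,d\eta=\int\E\,\varphi(R_n[x])\,d\eta([x])\longrightarrow\E\,\varphi([Z])=\int\varphi\,d\nu .\]
Hence $\eta=\nu$.

b) In view of Lemma \ref{l:01}, we only have to show that $U=\UU$. Since $U$ is stable and $U\not\subset L$, we have $\lambda(U)=\lambda_1$, so $\UU\subset U$. Conversely, a stable subspace $W$ with $\lambda(W)=\lambda_1$ contains some $x\notin L$. As $R_n[x]\in[W]$, Proposition \ref{p:conv} gives $\nu([W])=1$. Thus $U\subset W$ for every such $W$, and $U\subset\UU$.

c) This was deduced from \eqref{e:levy}.
\end{proof}

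\section{The support of the stationary measure as a limit set}\label{s:limit}

We keep the notation $U=\UU$ and $L=\LL$, and put $S=\Supp(\nu)$. We use two standard facts of linear algebra. First, if $g$ is proximal and $y\notin H(g)$, then $g^k[y]\to p^+(g)$. Second, the proximal endomorphisms form an open set, on which $p^+(g)$ and $H(g)$ are continuous.

\begin{proof}[Proof of Theorem \ref{t:limit}]
\textbf{Step 1: minimality.} Stationarity gives $gS\subset S$ for $\mu$-almost every $g$, hence for all $g\in T$. Proposition \ref{p:conv} gives
\begin{equation}\label{e:orbit}
S\subset\overline{T\cdot[x]}\qquad\text{for all }x\notin L .
\end{equation}
So $S\setminus[L]$ is a non-empty closed invariant subset of $\PV\setminus[L]$, and it is contained in every other such subset. It is therefore the only minimal one.

\medskip\noindent
\textbf{Step 2: $\Lambda(T)$ and $p^+(T_0)$ lie in $S$.} Suppose that $g_n\in T$ and that $g_n[y]\to p$ for all $y$ outside a subspace $W$ not containing $U$. Since $S$ spans $[U]$, we can take $[y]\in S$, and then $p\in S$. This shows that $\Lambda(T)\subset S$. With $g_n=g^n$ and $W=H(g)$, it also shows that $p^+(g)\in S$ for $g\in T_0$.

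\medskip\noindent
\textbf{Step 3: rank one limits.} Let $\Gamma$ be the closure of $\kk T$ in $\End(V)$. It is a semigroup, stable under scalar multiplication. Write $z\otimes h$ for the map $y\mapsto h(y)z$. We claim that there is a form $h$, not vanishing on $U$, such that $z\otimes h\in\Gamma$ for all $[z]\in S$.

Fix $x\in U\setminus L$. By Lemma \ref{l:dual} and equality in law, $\|R_nx\|/\|R_n\|$ does not tend to $0$ in probability. So its upper limit is positive with positive probability. Choose such a trajectory for which, in addition, all $R_n$ lie in $T$, $Z\notin L$, and $r_n/\|R_n\|\to0$. Rescale $R_n$ to have norm one, and extract a limit $\pi\in\Gamma$ with $\pi x\ne0$. As $r_n/\|R_n\|\to0$, we have $\pi=Z\otimes h$ for some form $h$, and $h(x)\ne0$. Then $(gZ)\otimes h=g\pi\in\Gamma$ for all $g\in T$. The claim follows from \eqref{e:orbit} applied to $Z$.

\medskip\noindent
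\textbf{Step 4: the reverse inclusions.} Let $[z]\in S$, and choose $g_n\in T$ and $t_n\in\kk$ with $t_ng_n\to z\otimes h$. Then $g_n[y]\to[z]$ for $y\notin\ker h$. A subsequence converges pointwise on all of $\PV$, by the usual argument of \cite{F73}: rescale the restrictions of $g_n$ to $\ker h$ to have norm one, extract a non-zero limit, and repeat on the kernel of that limit. Hence $[z]\in\Lambda(T)$.

Suppose moreover that $h(z)\ne0$ and $z\notin L$. This holds $\nu$-almost everywhere, hence on a dense subset of $S$. Then $z\otimes h$ is proximal, with $p^+(z\otimes h)=[z]$ and $H(z\otimes h)=\ker h$. So for large $n$ the element $g_n$ is proximal, $p^+(g_n)\notin[L]$ and $z\notin H(g_n)$. The last condition gives $p^+(g_n)=\lim_kg_n^k[z]\in[U]$, so $g_n\in T_0^a$. Since $p^+(g_n)\to[z]$, we conclude that $T_0^a\neq\emptyset$ and $S\subset\overline{p^+(T_0^a)}$.
\end{proof}

\section{H\"older regularity of the stationary measure}\label{s:reg}

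In this section $\mu$ has an exponential moment. Theorem \ref{t:reg} is empty if $\dim U=1$. Otherwise, the walk restricted to $U$ has an exponential moment, top exponent $\lambda_1$, and second exponent at most $\lambda_2$. The measure $\nu$ is stationary and non-degenerate on $[U]$, so it is the measure that Theorem \ref{t:main} associates with the restricted walk. Changing the norm on $U$ changes $\delta$ only by a bounded factor. \emph{We may therefore assume that $U=V$.}

Below, $f$ always denotes a form of norm one. By Lemma \ref{l:01}, $f(Z)\neq0$ almost surely. With $R_0=I$, put
\[\kappa(g)=\|g\|\,\|g^{-1}\|,\qquad D_n(f)=\frac{\|\wed R_n\|}{\|fR_n\|^2}.\]

\subsection{A series in an affine chart}

\begin{lemma}\label{l:series}
For each $f$, almost surely,
\[\frac1{|f(Z)|}\le1+\sum_{n\ge0}D_n(f)\,\kappa(X_{n+1}).\]
\end{lemma}

\begin{proof}
Choose $v_n\in V$ with $f(R_nv_n)=1$ and $\|v_n\|=1/\|fR_n\|$, and put $y_n=R_nv_n$. Then $\|y_0\|=1$. Since $f(y_n)=f(y_{n+1})=1$, inequality \eqref{e:wedge} gives
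\[\|y_{n+1}-y_n\|\le\|R_nv_n\wedge R_nX_{n+1}v_{n+1}\|\le\frac{\|\wed R_n\|\,\|X_{n+1}\|}{\|fR_n\|\,\|fR_{n+1}\|}\le D_n(f)\,\kappa(X_{n+1}).\]
By \eqref{e:wedge} again, $\|Z-f(Z)y_n\|\le\|y_n\wedge Z\|\le r_n/\|fR_n\|$, and this tends to $0$ by Lemma \ref{l:dir}. Thus $y_n\to Z/f(Z)$, and it remains to sum the increments.
\end{proof}

\subsection{Moments of the series}

The next lemma is Le Page's argument \cite{LP}, with Lemmas \ref{l:dir} and \ref{l:01} in place of irreducibility.

\begin{lemma}\label{l:moment}
For all small $\alpha>0$, the numbers $a_n=\sup_f\E\,D_n(f)^\alpha$ satisfy $\sum_{n\ge0}a_n<\infty$.
\end{lemma}

\begin{proof}
Both $\|fR_n\|^2$ and $\|\wed R_n\|$ lie between $\|R_n^{-1}\|^{-2}$ and $\|R_n\|^2$. Hence
\begin{equation}\label{e:dom}
|\log D_n(f)|\le2\sum_{i=1}^n\log\kappa(X_i),
\end{equation}
and $\log\kappa(X_1)$ has an exponential moment. If $f_n\to f$, then Lemma \ref{l:dir} gives $\|f_nR_n\|/\|R_n\|\to|f(Z)|>0$ almost surely. So $\frac1n\log D_n(f_n)\to\lambda_2-\lambda_1$ almost surely. The convergence also holds in $L^1$, because \eqref{e:dom} bounds this sequence in $L^2$. By compactness of the unit sphere, $\frac1n\E\log D_n(f)\to\lambda_2-\lambda_1$ uniformly in $f$.

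Fix $m$ such that $\E\log D_m(f)\le-1$ for all $f$. The inequality $e^t\le1+t+t^2e^{|t|}$ and \eqref{e:dom} give $a_m\le1-\alpha+O(\alpha^2)$. So for small $\alpha$ we have $a_m<1$ and $a_1<\infty$. Finally, if $f'$ is a multiple of $fR_n$ of norm one, then
\[D_{n+k}(f)\le D_n(f)\,\frac{\|\wed(X_{n+1}\cdots X_{n+k})\|}{\|f'X_{n+1}\cdots X_{n+k}\|^2}.\]
Conditioning on $X_1,\dots,X_n$ yields $a_{n+k}\le a_na_k$. Thus $a_n$ decays geometrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Taking $y\in\ker f$ in \eqref{e:wedge} shows that $\delta([Z],[\ker f])\ge|f(Z)|$. Choose $\alpha\in(0,1]$ so small that Lemma \ref{l:moment} applies and $\E\,\kappa(X_1)^\alpha<\infty$. The function $t\mapsto t^\alpha$ is subadditive, and $D_n(f)$ is independent of $X_{n+1}$. So Lemma \ref{l:series} gives
\[\int\delta([x],[\ker f])^{-\alpha}\,d\nu([x])\le\E\,|f(Z)|^{-\alpha}\le1+\E\bigl(\kappa(X_1)^\alpha\bigr)\sum_{n\ge0}a_n .\]
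The right-hand side is finite and does not depend on $f$.
\end{proof}

\end{document}
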